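\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\title[The $C^0$-fragmentation property in all dimensions]{The $C^0$-fragmentation property in all dimensions: a Hamiltonian obstruction and a sharp volume-preserving theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rk}[prop]{Remark}
\newtheorem{ques}{Question}[section]

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\nm}[1]{\Vert #1\Vert_{C^0}}

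\begin{document}

\begin{abstract}
Serraille proved that a $C^0$-small Hamiltonian diffeomorphism of a closed surface can be fragmented with a Lipschitz bound on the $C^0$-norm of the fragments, and asked whether this holds in higher dimension. We show that it fails on every closed symplectic manifold of dimension at least four, for every finite covering by Darboux balls, and even if the Lipschitz bound is replaced by an arbitrary modulus of continuity. On the other hand, we extend the Lipschitz fragmentation theorem to volume-preserving homeomorphisms with zero mass flow in every dimension, and to diffeomorphisms of this kind in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The $C^0$-fragmentation property beyond surfaces}

\subsubsection{The group of Hamiltonian diffeomorphisms}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ with a Riemannian distance $d$, and put $\nm{\phi}=\max_x d(x,\phi(x))$. For an open set $W$, let $\Ham(W)$ be the group generated by the Hamiltonians with compact support in $W$. By a theorem of Banyaga \cite{Ban}, if $\cW=(W_i)_{i=1}^m$ is an open covering of $M$, every Hamiltonian diffeomorphism is a product of \emph{fragments}, that is, of elements of the groups $\Ham(W_i)$. The $C^0$-fragmentation problem asks whether a $C^0$-small diffeomorphism is a product of boundedly many $C^0$-small fragments.

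On surfaces the answer is positive. After work of Le Roux \cite{LeR} on the disk, Entov, Polterovich and Py \cite{EPP} bounded the number of fragments, and used this to characterize the $C^0$-continuous quasimorphisms. Seyfaddini \cite{Sey} obtained a H\"older bound on the size of the fragments. Serraille \cite[Theorem 1]{Ser} then proved the sharp statement: for a covering by disks, every $\phi$ close to the identity can be written as
\begin{equation}\label{eq:lip}
\phi=\phi_1\circ\cdots\circ\phi_m,\qquad \phi_i\in\Ham(W_i),\qquad \nm{\phi_i}\le C\nm{\phi}.
\end{equation}
The question of higher dimensions is raised in \cite{EPP} and in \cite[Remark 1.2]{Ser}. The closest positive result that we know is due to Alizadeh \cite{Ali}, who fragments $C^0$-small diffeomorphisms of a four-dimensional polydisk, without control on the size of the fragments.

Our first theorem answers this question for all closed manifolds. A \emph{Darboux ball} is the image of an open Euclidean ball under a symplectic embedding defined near its closure. We define the \emph{fragmentation length} of $\phi\in\Ham(M)$ by
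$$\ell_\cW(\phi)=\inf\Big\{\sum_{j=1}^N\nm{\phi_j}\ :\ N\ge1,\ \ \phi=\phi_1\circ\cdots\circ\phi_N,\ \ \phi_j\in\bigcup_i\Ham(W_i)\Big\}.$$
Neither the number nor the order of the fragments is prescribed. On a surface, \eqref{eq:lip} shows that $\ell_\cW$ is comparable to the $C^0$-norm near the identity.

\begin{thm}\label{thm:ham}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension at least $4$. There is a sequence $\tau_k\in\Ham(M)$ with $\nm{\tau_k}\to0$ such that, for every finite covering $\cW$ of $M$ by Darboux balls,
$$\liminf_{k\to\infty}\ell_\cW(\tau_k)>0 .$$
Moreover, $\tau_k$ is the time-one map of an autonomous Hamiltonian flow $\tau_k^t$ with $\sup_{t\in\R}\nm{\tau_k^t}\to0$.
\end{thm}

\begin{coro}\label{coro:iff}
Let $\cW$ be a finite covering of a closed connected symplectic manifold $M$ by Darboux balls. The following are equivalent.
\begin{itemize}
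\item[(i)] $M$ is a surface.
\item[(ii)] There is $C>0$ such that \eqref{eq:lip} holds on a $C^0$-neighborhood of the identity in $\Ham(M)$.
\item[(iii)] There is $N$ such that, for every $\varepsilon>0$, each sufficiently $C^0$-small $\phi\in\Ham(M)$ is a product of $N$ fragments of norm at most $\varepsilon$.
\end{itemize}
\end{coro}

\begin{rk}
On some manifolds the number of fragments is unbounded near the identity even if their size is left free. We prove this in the annex for the square of a hyperbolic surface. It shows that the continuity criterion of \cite{EPP} for quasimorphisms also fails in dimension four.
\end{rk}

The obstruction compares two numbers attached to a Hamiltonian $K$ whose flow stays close to the identity. One is $\Cal(K)=\int_0^1\int_M K_t\,\omega^n\,dt$. The other is the total symplectic area $\cA(\phi_K^1)$ enclosed by the orbits. Precise definitions, including that of a \emph{small} Hamiltonian, are given in Section \ref{sec:def}.

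\begin{lemma}[Obstruction lemma]\label{lem:obs}
Let $\cW$ be a finite covering of $M^{2n}$ by Darboux balls and let $B\subset M$ be a non-empty open set. There are $\varepsilon_0,C>0$ with the following property. If $K$ is a small Hamiltonian vanishing on $[0,1]\times B$ and $\phi=\phi_K^1$ satisfies $\ell_\cW(\phi)<\varepsilon_0$, then
$$\big|\,n\,\Cal(K)-\cA(\phi)\,\big|\le C\,\ell_\cW(\phi).$$
\end{lemma}

The maps $\tau_k$ twist a thin tube around a symplectic submanifold of codimension two. On each normal disk they are the familiar $C^0$-small twists with large Calabi invariant, see \cite[Example 1.6]{EPP}. Since only one complex direction rotates, $\cA$ is close to $\Cal$ instead of $n\,\Cal$. This violates the lemma as soon as $n\ge2$.

\subsubsection{The kernel of the mass-flow homomorphism}

A Hamiltonian diffeomorphism preserves the volume and lies in the kernel of the mass-flow homomorphism $\theta$. Fathi \cite{Fathi} proved a fragmentation theorem for $\Ker(\theta)$ in all dimensions, and Serraille \cite[Theorem 2]{Ser} obtained the Lipschitz bound on surfaces. This part of the theory does extend.

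\begin{thm}\label{thm:vol}
Let $M$ be a closed connected manifold of dimension $n\ge2$ with a volume form $\mu$ and a Riemannian distance, and let $(W_i)_{i=1}^m$ be any open covering of $M$. There are $\varepsilon_0,C>0$ such that every $\phi\in\Ker(\theta)$ with $\nm\phi\le\varepsilon_0$ can be written as
$$\phi=\phi_1\circ\cdots\circ\phi_m,\qquad \nm{\phi_i}\le C\nm\phi,$$
where $\phi_i$ is a $\mu$-preserving homeomorphism with compact support in $W_i$. If $n\le3$ and $\phi$ is a diffeomorphism, the $\phi_i$ can be chosen to be diffeomorphisms.
\end{thm}

\begin{rk}
A compactly supported area-preserving diffeomorphism of a disk is Hamiltonian, so the case $n=2$ contains both main theorems of \cite{Ser}. Theorem \ref{thm:vol} also applies to the maps $\tau_k$, which therefore have a Lipschitz fragmentation into volume-preserving homeomorphisms.
\end{rk}

\begin{coro}\label{coro:iso}
For $(M,\mu)$ as in Theorem \ref{thm:vol}, there is $C>0$ such that every sufficiently $C^0$-small $\phi\in\Ker(\theta)$ is joined to the identity by an isotopy $\phi^t$ in $\Ker(\theta)$ with $\nm{\phi^t}\le C\nm\phi$.
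\end{coro}

As in Fathi's work, we first fragment without regard to the measure and then correct the result with the Oxtoby--Ulam theorem. To obtain a linear bound we carry out both steps at the scale of $\nm\phi$. The first step is the following rescaled form of a theorem of Edwards and Kirby \cite{EK}.

\begin{lemma}[Fragmentation at small scale]\label{lem:micro}
There are constants $p$ and $L$, depending only on $n$, with the following property. On a closed Riemannian $n$-manifold, every sufficiently $C^0$-small homeomorphism $\phi\ne Id$ is a product $g_1\circ\cdots\circ g_p$, where each $g_k$ is a product of homeomorphisms with compact supports in pairwise disjoint balls of radius $L\nm\phi$. If $n\le3$ and $\phi$ is a diffeomorphism, all these maps can be chosen to be diffeomorphisms.
\end{lemma}

The lemma also gives a negative answer to \cite[Question 7.1]{Ser}, which asks whether a suitable metric can force an arbitrarily large constant for $C^0$-small isotopies at all small scales.

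\begin{coro}\label{coro:univ}
There is a universal constant $C_0$ such that, on any closed Riemannian surface, every sufficiently $C^0$-small diffeomorphism $\phi$ is joined to the identity by a smooth isotopy $\phi^t$ with $\nm{\phi^t}\le C_0\nm\phi$.
\end{coro}

\subsection{Organization of the paper}

Section \ref{sec:def} contains the definitions, and Section \ref{sec:coro} derives the corollaries. In Section \ref{sec:main} we deduce Theorems \ref{thm:ham} and \ref{thm:vol} from Lemmas \ref{lem:obs} and \ref{lem:micro}. These lemmas are proved in Sections \ref{sec:obs} and \ref{sec:micro}. The annex treats fragments of arbitrary size and states what remains open.

\section{Some definitions and notations}\label{sec:def}

The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on the fixed data, such as the manifold and the covering, and never on the map being fragmented. For nearby points $x$ and $y$, we write $[x,y]$ for the minimizing geodesic from $x$ to $y$. The $C^0$-norm is subadditive and invariant under inversion.

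\subsection{Small Hamiltonians and the enclosed area}

The flow $\phi_H^t$ of a Hamiltonian $H$ is defined by $\iota_{X_{H_t}}\omega=dH_t$. If $\gamma$ is a $1$-form defined near the support of a function $H$, then $\gamma(X_H)\,\omega^n=n\,\gamma\wedge dH\wedge\omega^{n-1}$. Stokes' theorem gives the classical identity
\begin{equation}\label{eq:parts}
\int_M\gamma(X_H)\,\omega^n=n\int_M H\,d\gamma\wedge\omega^{n-1}.
\end{equation}

Let $\omega_1,\omega_2$ be the pullbacks of $\omega$ to $M\times M$ by the two projections. By Weinstein's neighborhood theorem we can fix $\rho>0$, smaller than the injectivity radius, and an embedding $\Psi$ into $T^*M$ of a neighborhood of the closure of
$$\cN=\{(x,y): d(x,y)<\rho\}$$
such that $\Psi(x,x)$ is the zero covector at $x$ and $\Lambda:=\Psi^*\lambda_{\rm can}$ satisfies $d\Lambda=\omega_2-\omega_1$. The form $\Lambda$ vanishes along the diagonal. If $\Psi(x,y)=(q,p)$, then
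\begin{equation}\label{eq:qp}
d(q,x)+d(q,y)+|p|\le C\,d(x,y).
\end{equation}
The restriction $\Lambda_x$ of $\Lambda$ to $\{x\}\times B(x,\rho)$ is a primitive of $\omega$ on $B(x,\rho)$, bounded uniformly in $x$.

We call $H$ \emph{small} if $\nm{\phi_H^t}<\rho$ for all $t$. In this case let $a_H^t(x)$ be the integral of $\Lambda_x$ along the orbit $s\mapsto\phi_H^s(x)$, $0\le s\le t$, and define the action
$$F_H^t(x)=a_H^t(x)+\int_0^tH_s(\phi_H^s(x))\,ds .$$
We drop the index $t$ at the final time.

\begin{prop}\label{prop:A}
Let $H$ be a small Hamiltonian.
\begin{itemize}
\item[(i)] We have $dF_H^t=(Id,\phi_H^t)^*\Lambda$.
\item[(ii)] The number $\int_M a_H\,\omega^n$ depends only on $\phi=\phi_H^1$. We denote it by $\cA(\phi)$.
\end{itemize}
In particular $\int_MF_H\,\omega^n=\cA(\phi)+\Cal(H)$.
\end{prop}

\begin{proof}
Let $G:[0,1]\times M\to\cN$ be the map $G(t,x)=(x,\phi_H^t(x))$, and put $\widehat H_t=H_t\circ\phi_H^t$. Then
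\begin{equation}\label{eq:pull}
G^*\omega_1=\omega,\qquad G^*\omega_2=\omega+dt\wedge d\widehat H_t,\qquad G^*\Lambda=\zeta_t+\partial_ta_H^t\,dt,
\end{equation}
where $\zeta_t=(Id,\phi_H^t)^*\Lambda$. The equation $d\Lambda=\omega_2-\omega_1$ gives $\partial_t\zeta_t=d(\partial_ta_H^t+\widehat H_t)$. Since $\zeta_0=0$, this proves (i).

For (ii), consider the $(2n+1)$-form
$$\Theta=\Lambda\wedge\sum_{k=0}^n\omega_1^{n-k}\wedge\omega_2^k .$$
It is closed, because $d\Theta=\omega_2^{n+1}-\omega_1^{n+1}=0$. As $\cN$ retracts by deformation onto the diagonal, which has dimension $2n$, the form $\Theta$ is exact. By Stokes' theorem, $\int G^*\Theta$ depends only on $\phi$. On the other hand, \eqref{eq:pull} and (i) give
$$G^*\Theta=(n+1)\,\partial_ta_H^t\,dt\wedge\omega^n-\tbinom{n+1}{2}\,dt\wedge dF_H^t\wedge d\widehat H_t\wedge\omega^{n-1}.$$
For each $t$ the form $dF_H^t\wedge d\widehat H_t\wedge\omega^{n-1}$ is exact on $M$. Hence $\int G^*\Theta=(n+1)\int_Ma_H\,\omega^n$.
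\end{proof}

\subsection{The mass flow}

Let $\mu$ be a volume form on a closed connected manifold $M$. A closed $1$-form can be integrated along any continuous path. The group $\Ker(\theta)$ of \cite{Fathi} consists of the endpoints of those isotopies $\phi^t$ of $\mu$-preserving homeomorphisms, starting at the identity, for which
$$\int_M\Big(\int_{t\mapsto\phi^t(x)}\alpha\Big)\mu=0\quad\text{for every closed $1$-form }\alpha .$$
By \eqref{eq:parts} it contains $\Ham(M)$ when $\mu$ is the symplectic volume. We will only use that every sufficiently $C^0$-small $\phi\in\Ker(\theta)$ satisfies
\begin{equation}\label{eq:mass}
\int_M\Big(\int_{[x,\phi(x)]}\alpha\Big)\mu=0\quad\text{for every closed $1$-form }\alpha .
\end{equation}
For exact $\alpha$ this holds because $\phi$ preserves $\mu$. If $\alpha$ has integer periods, its integrals along the orbit of $x$ and along $[x,\phi(x)]$ differ by an integer which is continuous in $x$, hence constant. The left side of \eqref{eq:mass} then lies in $\mu(M)\mathbb Z$, and it vanishes when $\phi$ is small. It suffices to apply this to a finite basis of $H^1(M;\R)$.

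\section{Proof of the corollaries}\label{sec:coro}

\begin{proof}[Proof of Corollary \ref{coro:iff}]
That (i) implies (ii) is \cite[Theorem 1]{Ser}, and (ii) clearly implies (iii). Property (iii) implies that $\ell_\cW(\phi)\to0$ as $\nm\phi\to0$, so it implies (i) by Theorem \ref{thm:ham}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:iso}]
Cover $M$ by finitely many sets $W_i$, each of which is a Euclidean ball centered at $0$ in a volume-preserving chart defined near the closed ball. Apply Theorem \ref{thm:vol}. In the chart, Alexander's isotopy $\phi_i^t(x)=t\phi_i(x/t)$, with $\phi_i^0=Id$, preserves the volume and moves points no further than $\phi_i$ does. It lies in $\Ker(\theta)$, since closed forms are exact on $W_i$. Take $\phi^t=\phi_1^t\circ\cdots\circ\phi_m^t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:univ}]
Apply Lemma \ref{lem:micro}. By Smale's theorem \cite{Sma}, a compactly supported diffeomorphism of a disk is smoothly isotopic to the identity inside that disk. Thus each $g_k$ is joined to the identity by an isotopy of norm at most $2L\nm\phi$, and $C_0=2pL$ works.
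\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Twists around a symplectic submanifold}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
By Donaldson's theorem \cite[Theorem 1 and Corollary 6]{Don}, every closed symplectic manifold, rational or not, contains a closed symplectic submanifold $\Sigma$ of codimension two. View its normal bundle $\pi:E\to\Sigma$ as a Hermitian line bundle. Let $R$ generate the rotation of the fibers with period one. Let $r$ be the area of the fiber disk whose boundary passes through a given point. Choose a connection form $\alpha$ with $\alpha(R)=1$, and write $d\alpha=\pi^*\eta$. The form $r\alpha$ extends smoothly over the zero section. By the symplectic neighborhood theorem \cite[Chapter 3]{MS}, a neighborhood of $\Sigma$ can be identified with $\{r\le r_0\}\subset E$ in such a way that
$$\omega=\pi^*(\omega|_\Sigma)+d(r\alpha)=\pi^*(\omega|_\Sigma+r\eta)+dr\wedge\alpha .$$
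Therefore $\iota_R\omega=-dr$, and for every function $f$ supported in $[0,r_0)$,
$$\int_Mf(r)\,\omega^n=\int f(r)v(r)\,dr,\qquad v(r)=n\int_\Sigma(\omega|_\Sigma+r\eta)^{n-1}.$$
The function $v$ is a polynomial with $v(0)>0$.

Let $h$ be a smooth function with compact support in $(0,\delta)$, where $\delta<r_0/2$ is small, and let $K=h(r)$. Then $X_K=-h'(r)R$. Each orbit stays in a fiber disk $\{r\le\delta\}$, so
\begin{equation}\label{eq:smallflow}
\sup_{t\in\R}\nm{\phi_K^t}\le C\sqrt\delta
\end{equation}
with $C$ independent of $h$. In particular $K$ is small.

On the fiber disk through $x$, both $r\alpha$ and $\Lambda_x$ are primitives of $\omega$. Their difference is exact on the disk, so it has the same integral along the orbit of $x$ as along the chord joining the endpoints of the orbit. The latter integral is bounded independently of $h$. Hence
$$a_K(x)=-r\,h'(r)+O(1).$$
Integrating over $M$, and then by parts in $r$, we find
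\begin{align*}
n\,\Cal(K)-\cA(\phi_K^1)&=\int\big(nh(r)+rh'(r)\big)v(r)\,dr+O(1)\\
&=\int h(r)\big((n-1)v(r)-rv'(r)\big)\,dr+O(1).
\end{align*}
Since $n\ge2$, the weight $(n-1)v-rv'$ is at least $v(0)/2$ near $r=0$.

For large $k$, choose $h_k\ge0$ supported in $(0,1/k)$ with $\int h_k\,dr=k$. Let $\tau_k^t$ be the flow of $K_k=h_k(r)$ and let $\tau_k=\tau_k^1$. By \eqref{eq:smallflow} we have $\sup_t\nm{\tau_k^t}\to0$, whereas
$$n\,\Cal(K_k)-\cA(\tau_k)\longrightarrow+\infty .$$
All the $K_k$ vanish on the open set $B=\{r_0/2<r<r_0\}$. Lemma \ref{lem:obs} now forces $\ell_\cW(\tau_k)\ge\varepsilon_0$ for all large $k$.
\end{proof}

\subsection{Correcting the measure}

We will use the following form of the Oxtoby--Ulam theorem \cite{OU}. Consider two finite nonatomic Borel measures on a closed ball which have the same mass, are positive on non-empty open sets, and vanish on the boundary. Then some homeomorphism fixing the boundary pointwise carries the first to the second. If they are smooth volume forms that agree near the boundary, Moser's argument \cite{Mos} gives a diffeomorphism with compact support in the interior.

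\begin{proof}[Proof of Theorem \ref{thm:vol}]
Let $\phi\ne Id$ be small and put $r=2pL\nm\phi$, with $p$ and $L$ as in Lemma \ref{lem:micro}. Fix a smooth partition of unity $(\kappa_i)$ whose supports $A_i$ are contained in the $W_i$. We call a sequence of maps, measures, functions or vector fields indexed by $j=0,\dots,m$ \emph{adapted} if, for every $j\ge1$, the terms of index $j-1$ and $j$ agree outside the $Cr$-neighborhood of $A_j$. A composition of boundedly many adapted sequences of maps of norm $O(r)$ is adapted.

It is enough to find an adapted sequence of $\mu$-preserving homeomorphisms $Q_j$ with
\begin{equation}\label{eq:goal}
Q_0=Id,\qquad Q_m=\phi,\qquad\nm{Q_j}\le Cr .
\end{equation}
Indeed, $\phi_j=Q_{j-1}^{-1}\circ Q_j$ is then supported in the $Cr$-neighborhood of $A_j$, which is relatively compact in $W_j$ when $r$ is small.

\medskip\noindent\textbf{Step 1. Ignoring the measure.}
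Decompose $\phi$ by Lemma \ref{lem:micro}, and label each of the small balls by an index $i$ such that $A_i$ contains its center. Let $T_j$ be obtained from this product by deleting all the factors with label greater than $j$. Then $T_0=Id$, $T_m=\phi$, $\nm{T_j}\le r$, and $(T_j)$ is adapted. The measures $\nu_j=(T_j)_*\mu$ are adapted too, and $\nu_0=\nu_m=\mu$.

\medskip\noindent\textbf{Step 2. Making the measures smooth.}
Let $(y_a)$ be a maximal $r$-separated subset of $M$. Take cut-off functions equal to $1$ on $B(y_a,2r)$ and supported in $B(y_a,3r)$, and divide them by their sum. This gives a smooth partition of unity $(\chi_a)$ with $\chi_a\ge1/C$ on $B(y_a,2r)$. Put
$$\widehat\chi_a=\frac{\chi_a}{\mu(\chi_a)},\qquad f_j=\sum_a\nu_j(\chi_a)\,\widehat\chi_a ,$$
where $\nu(\chi)$ stands for $\int\chi\,d\nu$. Since $T_j$ maps $B(y_a,r)$ into $B(y_a,2r)$, we have $\nu_j(\chi_a)\ge r^n/C$. Also $\mu(\chi_a)$ is comparable to $r^n$. Thus $f_j\ge1/C$, the sequence $(f_j)$ is adapted, and $f_0=f_m=1$.

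Choose closed balls $D_a$ centered at $y_a$, with radii between $4r$ and $5r$, whose boundaries are null for all the $\nu_j$. Color the indices $a$ with a bounded number $q$ of colors, so that balls of the same color are disjoint. For $0\le k\le q$ set
$$\nu_j^k=\sum_{\mathrm{color}(a)\le k}\nu_j(\chi_a)\,\widehat\chi_a\,\mu\ +\sum_{\mathrm{color}(a)>k}\chi_a\,\nu_j .$$
These measures are nonatomic, have full support, and vanish on every $\partial D_a$. The measures $\nu_j^{k-1}$ and $\nu_j^k$ differ only in the interiors of the balls $D_a$ of color $k$, and they give the same mass to each such ball. In each such ball, choose an Oxtoby--Ulam homeomorphism from $\nu_j^{k-1}$ to $\nu_j^k$. We make the same choice for all the indices $j$ that give the same pair of measures on $D_a$, and we choose the identity when the two measures coincide. Composing over all colors, we get an adapted sequence of homeomorphisms $S_j$ with
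$$(S_j)_*\nu_j=f_j\mu,\qquad S_0=S_m=Id,\qquad\nm{S_j}\le Cr .$$

\medskip\noindent\textbf{Step 3. Recording the transport of mass.}
Suppose $d(y_a,y_b)\le7r$. The form $(\widehat\chi_b-\widehat\chi_a)\mu$ has integral zero and size $O(r^{-n})$, and it is supported in a coordinate cube of side $O(r)$. Integrating one variable at a time, as in the Poincar\'e lemma with compact supports, we obtain a smooth vector field $Y_{ab}$ supported in such a cube with
$$\Div_\mu Y_{ab}=\widehat\chi_b-\widehat\chi_a,\qquad|Y_{ab}|\le Cr^{1-n}.$$
We arrange that $Y_{ba}=-Y_{ab}$. Define
$$V_j=\sum_{a,b}\Big(\int_M\chi_a\cdot(\chi_b\circ T_j)\,\mu\Big)Y_{ab}.$$
Only pairs with $d(y_a,y_b)\le7r$ contribute, the coefficients are $O(r^n)$, and the supports have bounded overlap. Hence $|V_j|\le Cr$. The sequence $(V_j)$ is adapted, and $V_0=0$ by antisymmetry. Moreover,
$$\Div_\mu V_j=\sum_b\nu_j(\chi_b)\widehat\chi_b-\sum_a\mu(\chi_a)\widehat\chi_a=f_j-1 .$$
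In particular $\iota_{V_m}\mu$ is closed.

\medskip\noindent\textbf{Step 4. Using the mass flow.}
We claim that $\iota_{V_m}\mu$ is exact. Let $\alpha$ be a closed $1$-form. Let $u_a$ be its primitive on $B(y_a,Cr)$, with $C$ large, normalized by $\int u_a\chi_a\,\mu=0$. For a contributing pair $(a,b)$, the difference $u_b-u_a$ is a constant $e_{ab}$, and
$$\int_M\alpha(Y_{ab})\,\mu=-\int_Mu_a(\widehat\chi_b-\widehat\chi_a)\,\mu=e_{ab}.$$
Whenever $\chi_a(x)\chi_b(\phi(x))\ne0$ we have
$$e_{ab}=u_b(\phi(x))-u_a(x)-\int_{[x,\phi(x)]}\alpha .$$
Multiply by $\chi_a(x)\chi_b(\phi(x))$, sum over $a$ and $b$, and integrate in $x$. Since $\phi$ preserves $\mu$, we obtain
$$\int_M\alpha(V_m)\,\mu=\sum_b\int_Mu_b\chi_b\,\mu-\sum_a\int_Mu_a\chi_a\,\mu-\int_M\Big(\int_{[x,\phi(x)]}\alpha\Big)\mu=0,$$
by the normalization and by \eqref{eq:mass}. The claim follows from Poincar\'e duality.

Let $\xi$ be the coexact primitive of $\iota_{V_m}\mu$ given by Hodge theory. It is smooth. The elliptic $L^s$-estimate for some $s>n$ and the Sobolev embedding give $\sup|\xi|\le C\sup|V_m|\le Cr$. Define divergence-free vector fields $Z_j$ by
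$$\iota_{Z_j}\mu=d\big((\kappa_1+\dots+\kappa_j)\,\xi\big).$$
They are adapted and satisfy $|Z_j|\le Cr$, $Z_0=0$ and $Z_m=V_m$.

\medskip\noindent\textbf{Step 5. Moser's argument.}
Let $U_j$ be the time-one map of the time-dependent vector field
$$\frac{V_j-Z_j}{(1-t)f_j+t}.$$
Since $\Div_\mu(V_j-Z_j)=f_j-1$, its flow carries $f_j\mu$ to $((1-t)f_j+t)\mu$. These vector fields are adapted, have size $O(r)$, and vanish for $j=0$ and $j=m$. Hence $(U_j)$ is adapted, $\nm{U_j}\le Cr$ and $U_0=U_m=Id$. The maps $Q_j=U_j\circ S_j\circ T_j$ preserve $\mu$, are adapted, and satisfy \eqref{eq:goal}.

Finally, if $n\le3$ and $\phi$ is a diffeomorphism, then so are the $T_j$. All the measures in Step 2 are then volume forms, and we use Moser's argument in the balls $D_a$. The $Q_j$ are diffeomorphisms in this case.
\end{proof}

\section{Proof of the obstruction lemma}\label{sec:obs}

\subsection{Preliminaries}

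We use two known results. The first is a smooth version of Alexander's trick, due to Seyfaddini \cite[Lemma 3.2]{Sey} and restated in \cite[Lemma 3.1]{Ser}. It is proved there for the Euclidean metric, which is comparable to $d$ on a Darboux ball.

\begin{prop}\label{prop:alex}
For every Darboux ball $W$ there is $C>0$ such that each $\Phi\in\Ham(W)$ is the time-one map of a Hamiltonian $H$ with compact support in $W$ and $\sup_t\nm{\phi_H^t}\le C\nm\Phi$.
\end{prop}

The second is the graph selector of Sikorav, Chaperon and Oh. Let $\pi:T^*M\to M$ be the projection.

\begin{prop}\label{prop:sel}
Let $\iota_t:M\to T^*M$ be obtained from the zero section by a compactly supported Hamiltonian isotopy, and let $F^t$ be a continuous family of functions on $M$ with $dF^t=\iota_t^*\lambda_{\rm can}$. There is a function $u_t(q)$, continuous in $(t,q)$, such that:
\begin{itemize}
\item[(a)] for all $t$ and $q$, we have $u_t(q)=F^t(x)$ for some $x$ with $\pi(\iota_t(x))=q$;
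\item[(b)] $u_t$ is Lipschitz, and $(q,du_t(q))\in\iota_t(M)$ for almost every $q$.
\end{itemize}
\end{prop}

To obtain $u_t$, take a continuous family of generating functions quadratic at infinity for $\iota_t(M)$ \cite{Sik,The}. Add constants so that they equal $F^t$ on their fiberwise critical sets, and let $u_t(q)$ be the minimax value on the fiber over $q$. This value depends continuously on the generating function. Properties (a) and (b) are proved in \cite[Theorem 2.1 and Section 2.2]{PPS}.

\subsection{Proof of Lemma \ref{lem:obs}}

The plan is to turn a fragmentation of $\phi$ into a second small Hamiltonian $H$ generating $\phi$, for which $\cA(\phi)$ is close to $n\,\Cal(H)$. We then compare $\Cal(H)$ with $\Cal(K)$. This comparison is the only use of symplectic rigidity, and it is in the spirit of the $C^0$-estimates for spectral invariants in \cite{Sey}.

\begin{proof}[Proof of Lemma \ref{lem:obs}]
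For each $i$ fix a Darboux ball $W_i'$ containing $\overline{W_i}$, a primitive $\lambda_i$ of $\omega$ near $\overline{W_i'}$, and a ball $B_i$ at positive distance from $W_i'$. Let $\phi=\phi_1\circ\cdots\circ\phi_N$ be a fragmentation with $\ell:=\sum_j\nm{\phi_j}<\varepsilon_0$. It suffices to bound $|n\,\Cal(K)-\cA(\phi)|$ by $C\ell$, with $C$ independent of $N$. The smallness conditions on $\varepsilon_0$ imposed below involve only the fixed data.

\medskip\noindent\textbf{Step 1. Reduction to $m$ fragments.}
We use a variant of the commutation trick of \cite[Section 4.4]{Ser}. Label each $\phi_j$ by an index $i$ with $\phi_j\in\Ham(W_i)$. Let $P_i$ be the product, in the original order, of the fragments with label at most $i$. Thus $P_0=Id$, $P_m=\phi$ and $\nm{P_i}\le\ell$. Write $P_i=b_0c_1b_1\cdots c_kb_k$, where the $c_s$ are the fragments with label $i$ and $P_{i-1}=b_0b_1\cdots b_k$. Then
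$$\Phi_i:=P_iP_{i-1}^{-1}=\prod_{s=1}^k(b_0\cdots b_{s-1})\,c_s\,(b_0\cdots b_{s-1})^{-1}.$$
The conjugating maps have norm at most $\ell$. For small $\varepsilon_0$ we therefore have $\Phi_i\in\Ham(W_i')$, with $\nm{\Phi_i}\le2\ell$ and $\phi=\Phi_m\circ\cdots\circ\Phi_1$.

Proposition \ref{prop:alex} gives a Hamiltonian $H_i$ supported in $W_i'$ which generates $\Phi_i$ by an isotopy of norm $O(\ell)$. After a change of time we may assume that it vanishes near $t=0$ and $t=1$. Let $H$ be the concatenation, defined for $t\in[0,m]$, which runs $H_i$ during $[i-1,i]$. The definitions of Section \ref{sec:def} apply on this time interval without change. The flow $\psi^t$ of $H$ satisfies $\psi^m=\phi$ and $\nm{\psi^t}\le C\ell$, so $H$ is small. Also $\Cal(H)=\sum_i\Cal(H_i)$.

\medskip\noindent\textbf{Step 2. The area enclosed by the fragments.}
We claim that
\begin{equation}\label{eq:area}
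\cA(\phi)=n\,\Cal(H)+O(\ell).
\end{equation}
Fix $x$, and consider the part of its orbit with $t\in[i-1,i]$. It is constant unless $\psi^{i-1}(x)\in W_i'$. In that case it lies in a ball of radius $C\ell$ on which both $\Lambda_x$ and $\lambda_i$ are defined. Their difference is exact on this ball and uniformly bounded, so its integral along this part of the orbit is $O(\ell)$. Consequently
$$a_H(x)=\sum_{i=1}^m\int_{i-1}^i\lambda_i(X_{H_t})(\psi^t(x))\,dt+O(\ell).$$
Now integrate over $M$. The maps $\psi^t$ preserve the volume, so \eqref{eq:parts} with $\gamma=\lambda_i$ gives \eqref{eq:area}.

\medskip\noindent\textbf{Step 3. A bound on the selector.}
Put $\iota_t(x)=\Psi(x,\psi^t(x))$. This Lagrangian isotopy is generated by the function $(x,y)\mapsto H_t(y)$, transported by $\Psi$ and cut off outside a neighborhood of the graphs of the $\psi^t$. By Proposition \ref{prop:A}(i), we may apply Proposition \ref{prop:sel} with $F^t=F_H^t$. Property (a) gives $u_0=0$. Property (b) and \eqref{eq:qp} give
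\begin{equation}\label{eq:osc}
\max u_t-\min u_t\le C\ell\quad\text{for all }t.
\end{equation}

Fix $i$ and choose a regular value $q_i\in B_i$ of $\pi\circ\iota_{i-1}$. Its preimage $E_i$ is finite. Suppose that $\pi(\iota_t(x))=q_i$ for some $t\in[i-1,i]$. By \eqref{eq:qp} the point $\psi^t(x)$ is within $C\ell$ of $q_i$, so it lies outside $W_i'$. Hence $\psi^s(x)$ and $F_H^s(x)$ are constant for $s\in[i-1,i]$, and in particular $x\in E_i$. By (a), the continuous function $t\mapsto u_t(q_i)$ maps $[i-1,i]$ into the finite set $F_H^{i-1}(E_i)$. It is therefore constant, and $u_i(q_i)=u_{i-1}(q_i)$. Together with \eqref{eq:osc}, this gives $\max|u_i|\le\max|u_{i-1}|+C\ell$. After $m$ steps,
\begin{equation}\label{eq:u}
\max|u_m|\le C\ell .
\end{equation}

\medskip\noindent\textbf{Step 4. Comparison of the two Hamiltonians.}
Both $H$ and $K$ are small and generate $\phi$. By Proposition \ref{prop:A}(i), the difference $F_H-F_K$ is a constant $c$. Integrating and using Proposition \ref{prop:A}(ii), we get
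\begin{equation}\label{eq:c}
\Cal(H)-\Cal(K)=c\int_M\omega^n .
\end{equation}
Fix a point $q\in B$, independently of $\phi$. If $\pi(\iota_m(x))=q$, then $d(x,q)\le C\ell$ by \eqref{eq:qp}, so $x\in B$ for small $\varepsilon_0$. Then $\phi(x)=x$, which forces $x=q$. Since $K$ vanishes on $B$ we have $F_K(q)=0$, and (a) gives
$$u_m(q)=F_H(q)=c .$$
Thus $|c|\le C\ell$ by \eqref{eq:u}. The lemma follows from \eqref{eq:area} and \eqref{eq:c}.
\end{proof}

\section{Proof of the fragmentation at small scale}\label{sec:micro}

We use \cite[Theorem 5.1]{EK} in the following form. Let $U\subset\R^n$ be open and let $A\subset U$ be compact. Let $D_1,\dots,D_s$ be closed sets with neighborhoods $V_1,\dots,V_s$. Every embedding $f:U\to\R^n$ close enough to the inclusion is isotopic, through embeddings equal to $f$ outside a fixed compact subset of $U$, to an embedding $f'$ with the following properties:
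\begin{itemize}
\item $f'=Id$ on $A$;
\item $f'=Id$ on $D_i\cap U$ whenever $f=Id$ on $V_i\cap U$;
\item $f'$ tends to the inclusion when $f$ does.
\end{itemize}

For the statement about diffeomorphisms, and only there, we also use the relative form of the uniqueness of smooth structures in low dimension \cite{Moi,Mun}; see also \cite[Essay V]{KS}. It states that, for $n\le3$, a homeomorphism of $\R^n$ which is a local diffeomorphism near a closed set $Z$ is a uniform limit of diffeomorphisms that agree with it near $Z$.

Let $B(s)$ be the open ball of radius $s$ about the origin of $\R^n$.

\begin{lemma}\label{lem:EK}
For every $\eta>0$ there is $\delta(\eta)>0$ with the following property. For every embedding $f:B(5)\to\R^n$ with $\sup|f-Id|\le\delta(\eta)$, there is a homeomorphism $g$ with compact support in $B(5)$ such that $\sup|g-Id|\le\eta$, $f\circ g=Id$ on $B(3)$, and $g$ fixes every point of
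$$Z_f=\{x: f=Id\text{ on }B(x,\eta)\cap B(5)\}.$$
If $n\le3$ and $f$ is a smooth embedding, $g$ can be chosen to be a diffeomorphism.
\end{lemma}

\begin{proof}
Apply the theorem of Edwards and Kirby with $U=B(5)$ and $A=\overline{B(4)}$. Take for the $D_i$ closed cubes of diameter less than $\eta/4$ covering $B(5)$, and for the $V_i$ their $\eta/4$-neighborhoods. The embeddings $f$ and $f'$ have the same image, so $g=f^{-1}\circ f'$ is a homeomorphism with compact support in $B(5)$. It equals $f^{-1}$ on $B(4)$, and it is the identity on the $\eta/2$-neighborhood of $Z_f$. If $\delta(\eta)$ is small enough, it moves points by at most $\eta/2$.

If $f$ is smooth, then $g$ is a local diffeomorphism near the closed set $\overline{B(3)}\cup Z_f\cup(\R^n\setminus B(5))$. For $n\le3$ we approximate it within $\eta/2$ by a diffeomorphism that agrees with it near this set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:micro}]
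For small $r$, normal coordinates on balls of radius $20r$ are $2$-bi-Lipschitz. A maximal $r$-separated set $(x_a)$ can then be colored with $p$ colors, where $p$ depends only on $n$, so that points of the same color are more than $12r$ apart. Set $\delta_p=1$, and define by descending induction
$$\eta_k=\min\Big(\frac{\delta_k}4,\frac1{2p}\Big),\qquad\delta_{k-1}=\frac12\min\big(\delta_k,\delta(\eta_k)\big).$$
These numbers depend only on $n$. We take $r=\nm\phi/\delta_0$.

We construct maps $\phi^{(k)}=\phi\circ h_1\circ\cdots\circ h_k$ such that $\nm{\phi^{(k)}}\le\delta_kr$ and
$$\phi^{(k)}=Id\ \text{ on }B\big(x_a,(2-k/p)r\big)\ \text{ for every $a$ of color at most $k$}.$$
For $k=0$ there is nothing to do. Suppose that $\phi^{(k-1)}$ has been constructed, and let $a$ have color $k$. In normal coordinates at $x_a$, rescaled by $1/r$, the map $\phi^{(k-1)}$ moves the points of $B(5)$ by at most $2\delta_{k-1}\le\delta(\eta_k)$. Lemma \ref{lem:EK} gives a map supported in $B(x_a,5r)$ of norm at most $2\eta_kr$. Let $h_k$ be the product of these maps, whose supports are disjoint.

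Then $\nm{\phi^{(k)}}\le(\delta_{k-1}+2\eta_k)r\le\delta_kr$, and $\phi^{(k)}=Id$ on $B(x_a,3r)$ for $a$ of color $k$. Now let $b$ have a smaller color and let $y\in B(x_b,(2-k/p)r)$. Since $2\eta_k\le1/p$, the map $\phi^{(k-1)}$ is the identity on $B(y,2\eta_kr)$. Hence $h_k(y)=y$ and $\phi^{(k)}(y)=y$. This completes the induction.

The balls $B(x_a,r)$ cover $M$, so $\phi^{(p)}=Id$ and $\phi=h_p^{-1}\circ\cdots\circ h_1^{-1}$. This proves the lemma with $L=5/\delta_0$. In the smooth case with $n\le3$, Lemma \ref{lem:EK} provides diffeomorphisms at every step.
\end{proof}

\section{Annex: fragments of arbitrary size}

On a surface, a $C^0$-small Hamiltonian diffeomorphism is a product of boundedly many maps supported in small disks \cite[Theorem 3.1]{EPP}. As a consequence, a homogeneous quasimorphism that vanishes on all such maps is $C^0$-continuous \cite[Theorem 1.7]{EPP}. We show that both statements fail in dimension four. The quasimorphism below averages a bounded cocycle over orbits, in the manner of Gambaudo--Ghys \cite{GG} and Py \cite{Py}.

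\begin{prop}\label{prop:qm}
Let $S$ be a closed hyperbolic surface with area form $\sigma$, and let $M=S\times S$ with the product form $\omega$. There is a homogeneous quasimorphism on $\Ham(M)$ which vanishes on $\Ham(W)$ for every Darboux ball $W$, and which is unbounded on every $C^0$-neighborhood of the identity. In particular, no such neighborhood consists of products of a bounded number of fragments supported in Darboux balls.
\end{prop}

\begin{proof}
Write $\omega=\sigma'+\sigma''$ for the pullbacks of $\sigma$ from the two factors, and let $\beta=\sigma'-\sigma''$. Then $\beta\wedge\omega=0$. For a Hamiltonian $H$ and $x\in M$, lift the orbit of $x$ to $\widetilde M=\mathbb H^2\times\mathbb H^2$ and close it up by a geodesic. Let $b_H(x)$ be the integral of $\beta$ over a disk bounded by this loop, and put $\mathfrak q(H)=\int_Mb_H\,\omega^2$.

We first check that $\mathfrak q(H)$ depends only on $\phi_H^1$. The manifold $\widehat\cN=(\widetilde M\times\widetilde M)/\pi_1(M)$ retracts onto the diagonal by moving the second point along the geodesic towards the first. The associated homotopy operator gives primitives $\Lambda$ of $\omega_2-\omega_1$ and $\Gamma$ of $\beta_2-\beta_1$, both vanishing along the diagonal. The lifted isotopy defines $G:[0,1]\times M\to\widehat\cN$ as in Proposition \ref{prop:A}, and $b_H(x)$ is the integral of $\Gamma$ along $G(\cdot,x)$. Since $\pi_1(M)$ has trivial center, $G(1,\cdot)$ depends only on $\phi_H^1$. The $5$-form
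$$\Theta=\Gamma\wedge\omega_1^2+\Lambda\wedge\omega_1\wedge\beta_2$$
satisfies $d\Theta=-\beta_1\wedge\omega_1^2+\omega_1\wedge\omega_2\wedge\beta_2=0$. It is therefore exact, and $\int G^*\Theta$ depends only on $\phi_H^1$. The first term of $\Theta$ contributes $\mathfrak q(H)$. The formulas \eqref{eq:pull} and Proposition \ref{prop:A}(i) hold here with the same proof. As $\omega_2\wedge\beta_2=0$, they show that the second term pulls back to
$$dt\wedge dF_H^t\wedge d\widehat H_t\wedge(\phi_H^t)^*\beta,$$
whose integral is zero by Stokes' theorem. Thus $\mathfrak q$ is well defined on $\Ham(M)$.

A geodesic triangle in $\widetilde M$ projects to two hyperbolic triangles, so its $\beta$-area is at most $2\pi$ in absolute value. Hence $\mathfrak q$ is a quasimorphism. Let $\overline{\mathfrak q}$ be its homogenization.

Let $W$ be a Darboux ball and write $\beta=d\gamma$ near $\overline W$. If $H$ is supported in $W$, then $b_H(x)$ differs from the integral of $\gamma$ along the orbit of $x$ by an amount bounded in terms of $W$ only. By \eqref{eq:parts},
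$$\mathfrak q(H)=2\int_0^1\int_MH_t\,\beta\wedge\omega\,dt+O(1)=O(1).$$
So $\mathfrak q$ is bounded on the subgroup $\Ham(W)$, and $\overline{\mathfrak q}$ vanishes there.

Finally let $K$ be a function supported in a small disk $D\subset S$, with time-one map $f$. The same argument on the first factor, with a primitive of $\sigma$ near $\overline D$, gives
$$\mathfrak q(f^k\times Id)=2k\,\mathrm{Area}(S)\int_SK\sigma+O(1).$$
Thus $\overline{\mathfrak q}(f\times Id)=2\,\mathrm{Area}(S)\int_SK\sigma$. This can be arbitrarily large, while $\nm{f\times Id}\le\operatorname{diam}D$ is arbitrarily small.
\end{proof}

Our counterexamples use closed symplectic submanifolds, which do not exist in $\R^{2n}$. Moreover, the quantities that detect them are not $C^0$-continuous, so they say nothing about non-smooth fragments. We therefore leave the following questions open.

\begin{ques}
Does $C^0$-fragmentation hold for the compactly supported Hamiltonian diffeomorphisms of a ball of dimension at least four? On a closed manifold, does it hold if the fragments are allowed to be $C^0$-limits of elements of $\Ham(W_i)$?
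\end{ques}

\end{document}
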